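\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[Damped water waves: large solutions and the Muskat limit]{Global large smooth solutions and the Muskat limit for the damped free-surface Euler equations}
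\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible Euler equations with gravity, linear friction and a periodic free surface, in any dimension and without surface tension. The initial surface is a smooth graph of any height and steepness. The initial velocity is smooth, may be large and rotational, and satisfies the Taylor sign condition. We prove that the solution is global and smooth once the friction coefficient $\nu$ is large enough, and that it comes to rest exponentially fast. In the slow time $t/\nu$, the surface follows the solution of the one-phase Muskat problem with an error $O(1/\nu)$ in every Sobolev norm, uniformly in time. This order is sharp. The proof combines a tame energy estimate that is uniform in $\nu$ with a corrected surface elevation to which the comparison principle of the Muskat problem applies.
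\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a deep ideal fluid that occupies the region $\{(x,y)\in\T^d\times\R: y<\eta(t,x)\}$, $d\ge1$, and is subject to gravity and linear friction:
\begin{equation}\label{eq:main}
\begin{aligned}
&\pa_tu+u\cdot\nabla u+\nabla p+e=-\nu u,\qquad \nabla\cdot u=0 &&\text{for } y<\eta(t,x),\\
&\pa_t\eta=u\cdot N,\qquad p=0 &&\text{for } y=\eta(t,x),\\
&(\eta,u)|_{t=0}=(\eta_0,u_0).
\end{aligned}
\end{equation}
Here $u$ is the velocity, $p$ the pressure, $e$ the upward unit vector, $N=(-\nabla\eta,1)$, and $\nu>0$ the friction coefficient. Gravity has been scaled to one. We require $u$ and $\nabla p+e$ to be square integrable, and we choose the origin of $y$ so that $\int\eta_0\,dx=0$. The initial pressure is determined by $-\Delta p_0=\tr(\nabla u_0)^2$ and does not depend on $\nu$. We assume the Taylor sign condition
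\begin{equation}\label{eq:taylor}
-\pa_yp_0\ge a_*>0\quad\text{on } y=\eta_0(x).
\end{equation}

We ask whether friction can keep a large wave smooth for all time. Three things stand in the way. Friction acts on the velocity and not on the surface. The surface slope obeys no maximum principle, so the wave may overturn. Finally, the Taylor condition must be shown to persist, and this is not automatic for rotational flows.

For $\nu=0$, local well-posedness is due to Wu \cite{Wu99} for irrotational flows, and to Lindblad \cite{Lin05} and Coutand--Shkoller \cite{CS07} in the presence of vorticity. Without the Taylor condition the problem is ill posed \cite{Ebi87}. Global solutions have been constructed for small, localized, irrotational data \cite{AD15,GMS12,IP15,Wu11}, whereas large waves can overturn and end in a splash singularity \cite{CCFGG13}.

For $\nu>0$, the closest results are those of Lian \cite{Lia19a,Lia19b}. They give global existence and decay for small perturbations of a flat periodic layer of finite depth, without and with surface tension. Alazard \cite{Ala18} proved energy decay for waves damped by an external pressure, assuming that a regular solution exists. To our knowledge, global regularity for \eqref{eq:main} with large data has remained open.

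When friction dominates, the momentum equation formally becomes Darcy's law, and \eqref{eq:main} becomes the one-phase Muskat, or Hele-Shaw, problem. That problem is locally well posed in subcritical Sobolev spaces \cite{AMS20,NP20} and has global Lipschitz solutions \cite{DGN23}. Its global regularity was proved by Alazard and Koch \cite{AK23}; see also \cite{CJK07}. The passage from inertial dynamics to Darcy's law was justified in \cite{BCP24} for small perturbations of a stratified fluid with no free boundary. We know of no such result for \eqref{eq:main}.

Our approach comes from compressible flow on a fixed domain. Peng \cite{Pen24} obtained large global solutions of the isothermal Euler equations with strong damping. Choi and Jung \cite{CJ26} treated the Euler--Poisson system; see also \cite{PSX26}. They correct the density by $\nu^{-1}$ times its time derivative and compare the result with a parabolic flow that has a maximum principle. We apply this idea to the free surface.

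\subsection{Main results}

Functions in the fluid are expressed in the coordinates
\[
(x,z)\in\Omega:=\T^d\times(-\infty,0),\qquad y=z+\eta(t,x).
\]
We write $\|\cdot\|_k$ and $|\cdot|_k$ for the norms of $H^k(\Omega)$ and $H^k(\T^d)$, and $|\cdot|_\infty$ for the supremum norm on $\T^d$. A function is called \emph{smooth} if it lies in every $H^k$, together with its time derivatives, locally uniformly in time. For the pressure this is required of $\nabla p+e$.

\begin{theorem}\label{thm:1}
Let $d\ge1$. Let $\eta_0$ and $u_0$ be smooth, with $\nabla\cdot u_0=0$, and assume \eqref{eq:taylor}. There are $\nu_0\ge1$ and $c>0$, depending only on $d$, $a_*$ and finitely many Sobolev norms of the data, with the following property. For every $\nu\ge\nu_0$, problem \eqref{eq:main} has a unique global smooth solution. It satisfies $-\pa_yp\ge c$ on the surface for all time, and
\[
|\eta(t)|_k+\|u(t)\|_k\le C_ke^{-ct/\nu},\qquad t\ge0,\quad k\ge0,
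\]
where $C_k$ is independent of $t$ and $\nu$.
\end{theorem}

\begin{remark}
No smallness is required of the height, the slope or the vorticity. By Hopf's lemma, \eqref{eq:taylor} holds for any $\eta_0$ if $u_0$ is irrotational, since $p_0$ is then superharmonic. It also holds if $u_0$ is any horizontal shear flow supported below $\min\eta_0$.
\end{remark}

\begin{remark}
Multiplying lengths by $\lambda$, and times and velocities by $\sqrt\lambda$, changes $\nu$ into $\nu/\sqrt\lambda$. So for any fixed friction, however weak, every admissible datum generates a global solution once it is sufficiently magnified.
\end{remark}

To describe the limit, let $G(\eta)f=N\cdot\nabla\phi|_{y=\eta}$, where $\phi$ is the harmonic extension of $f$ to $\{y<\eta\}$ with $\nabla\phi\in L^2$. The one-phase Muskat problem is
\begin{equation}\label{eq:muskat}
\pa_s\bar\eta+G(\bar\eta)\bar\eta=0,\qquad\bar\eta(0)=\eta_0 .
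\end{equation}
Its Darcy velocity is $\bar v=-\nabla\bar\phi$, where $\bar\phi$ is the harmonic extension of $\bar\eta$. We express $\bar v$ in the coordinates $(x,z)$ attached to $\bar\eta$.

\begin{theorem}\label{thm:2}
In the setting of Theorem \ref{thm:1}, for all $\nu\ge\nu_0$, $k\ge0$ and $s\ge0$,
\begin{equation}\label{eq:lim1}
|\eta(\nu s)-\bar\eta(s)|_k\le\frac{C_k}{\nu}e^{-cs},
\end{equation}
and
\begin{equation}\label{eq:lim2}
\int_0^\infty\big\|\nu u(\nu s)-\nu e^{-\nu^2s}u_0-\bar v(s)\big\|_k^2\,ds\le\frac{C_k}{\nu^2}.
\end{equation}
The order $1/\nu$ in \eqref{eq:lim1} is sharp whenever the initial normal velocity $b_0=(u_0\cdot N)|_{t=0,\,z=0}$ is not identically zero, because
\begin{equation}\label{eq:sharp}
\big|\eta(1)-\bar\eta(1/\nu)-\nu^{-1}b_0\big|_k\le C_k\nu^{-2}.
\end{equation}
\end{theorem}

\begin{remark}
Since the Muskat flow does not increase the maximal slope, \eqref{eq:lim1} gives $|\nabla\eta(t)|_\infty\le|\nabla\eta_0|_\infty+C/\nu$ for all $t$. Infinite depth is used in this maximum principle, through invariance under vertical translations. We do not treat a solid bottom, surface tension or overhanging initial surfaces, and we do not optimize $\nu_0$ or the regularity of the data.
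\end{remark}

\subsection{Ideas of the proof}

The analogue of the modified density of \cite{CJ26} is the corrected elevation
\[
Z=\eta+\frac1\nu\,\pa_t\eta=\eta+\frac1\nu\,(u\cdot N)\big|_{y=\eta}.
\]
In the slow time $s=t/\nu$, it solves \eqref{eq:muskat} up to a source whose time integral is $O(\nu^{-2})$, even across the initial layer. The comparison principle then keeps $Z$ close to $\bar\eta$ for all time.

The source involves high derivatives of the velocity, so this argument cannot close by itself. We supplement it with a top-order estimate based on Alinhac's good unknown \cite{Ali89}, used as in \cite{Lan05,MR17}. The estimate is uniform in $\nu$ and linear in the top norm. Its growth rate is a low norm which is integrable in slow time. Thus a bound on low norms controls all high norms, and the comparison with \eqref{eq:muskat} improves the bound on the low norms.

The Taylor condition survives for a simple reason. In the initial layer the surface hardly moves, while $u\approx e^{-\nu t}u_0$. Since the pressure is quadratic in $u$, the Taylor coefficient is close to a convex combination of its initial value and the Muskat coefficient. Both are positive.

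\subsection{Organization of the paper}

Section \ref{sec:pre} sets up the problem on $\Omega$ and gathers the basic inequalities. Section \ref{sec:apri} contains the top-order estimate and the decay estimate. Section \ref{sec:aux} treats the Muskat flow and compares it with the Euler flow. The two theorems are proved in Sections \ref{sec:p1} and \ref{sec:p2}. Appendix \ref{app} proves the local existence theorem that we use.

\section{Preliminaries}\label{sec:pre}

\subsection{Local well-posedness and energy}

Let $\e=1/\nu\le1$, $s=\e t$, $v=\nu u$, $q=p+y$ and $\Gamma=\{z=0\}$. The horizontal part of a vector $X$ is denoted by $X'$. In the coordinates $(x,z)$, the physical derivatives are the commuting operators
\[
\pa_j^\eta=\pa_j-(\pa_j\eta)\pa_z\quad(j=s,1,\dots,d),\qquad\pa^\eta_{d+1}=\pa_z .
\]
We set $\pa_{d+1}\eta=0$. Then $\dv^\eta X=\dv_xX'+\pa_z(X\cdot N)$, and \eqref{eq:main} becomes
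\begin{equation}\label{eq:sys}
\e^2\cD v+v+\nabla^\eta q=0,\quad\dv^\eta v=0\quad\text{in }\Omega,\qquad
\pa_s\eta=v\cdot N,\quad q=\eta\quad\text{on }\Gamma,
\end{equation}
with $v(0)=u_0/\e$. Here
\[
\cD=\pa_s^\eta+v\cdot\nabla^\eta=\pa_s+v'\cdot\nabla_x+w\pa_z,\qquad w=v\cdot N-\pa_s\eta .
\]
The field $(v',w)$ is divergence free and tangent to $\Gamma$. The Taylor coefficient is $a=1-\pa_zq|_\Gamma$. Throughout the paper,
\[
\mu=d+2,\qquad r=2d+6,\qquad\cE_m=|\eta|_m^2+\e^2\|v\|_m^2 .
\]
Note that $\cE_m(0)$ is independent of $\e$.

\begin{theorem}\label{thm:lwp}
For data as in Theorem \ref{thm:1}, system \eqref{eq:sys} has a smooth solution with $a>0$ on an interval $[0,S]$, where $S>0$ depends only on $d$, $\e$, $a_*$ and a bound for $\cE_{r+4}(0)$. No other smooth solution has the same data.
\end{theorem}

Suppose that $X$ and $\nabla f$ are smooth and $\dv^\eta X=0$. The flux $\int X\cdot N\,dx$ is independent of $z$ and square integrable in $z$, so it vanishes. Poincar\'e's inequality in $x$ then shows that the boundary term at depth $z$ tends to zero along a sequence, and
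\begin{equation}\label{eq:green}
\int_\Omega X\cdot\nabla^\eta f=\int_\Gamma f\,X\cdot N .
\end{equation}
In particular, $\eta$ keeps mean zero. Taking $X=v$ and $f=q$ gives the energy identity
\begin{equation}\label{eq:energy}
\frac12\frac{d}{ds}\cE_0+\|v\|_0^2=0 .
\end{equation}

\subsection{Functional inequalities}

Let $\ul f_k$ be the supremum over $j\in\mathbb N_0$ of the $H^k$ norms of $f$ on the slabs $\T^d\times(-j-1,-j)$. It is at most $\|f\|_k$, and at most $C|f|_k$ if $f$ depends only on $x$. Put $[\pa^\beta;f,g]=\pa^\beta(fg)-f\pa^\beta g-g\pa^\beta f$. Moser's inequalities on each slab give, for $|\beta|\le k$ and $k\ge2$,
\begin{equation}\label{eq:moser}
\begin{aligned}
\|fg\|_k&\le C\big(\ul f_\mu\|g\|_k+\ul f_k\|g\|_\mu\big),\\
\|[\pa^\beta,f]g\|_0&\le C\big(\ul f_\mu\|g\|_{k-1}+\ul f_k\|g\|_\mu\big),\\
\|[\pa^\beta;f,g]\|_0&\le C\big(\ul f_\mu\|g\|_{k-1}+\ul f_{k-1}\|g\|_\mu\big)\quad(\beta\ne0).
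\end{aligned}
\end{equation}
The same inequalities hold on $\T^d$. Below, $C_K$ depends only on $K$, $d$ and the order of differentiation.

\begin{lemma}\label{lem:ell}
Let $|\eta|_{r-2}\le K$. The problem
\begin{equation}\label{eq:ell}
\dv^\eta(\nabla^\eta q+F)=0,\qquad q|_\Gamma=f,\qquad\nabla q\in L^2(\Omega)
\end{equation}
has a unique solution, and for $k\ge\mu$,
\begin{equation}\label{eq:ell2}
\|\nabla q\|_k\le C_K\Big(|f|_{k+1}+\|F\|_0+\|\dv^\eta F\|_{k-1}+|\eta|_{k+1}\big(|f|_{\mu+2}+\|F\|_{\mu+1}\big)\Big).
\end{equation}
The two middle terms may be replaced by $\|F\|_k$. For $k\ge r-3$, the map $(\eta,f,F)\mapsto\nabla q$ from $H^{k+1}\times H^{k+1}\times H^k$ to $H^k$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
We have $\dv^\eta\nabla^\eta q=\dv(A\nabla q)$, where $A$ is a uniformly positive matrix, polynomial in $\nabla\eta$ and bounded in $W^{\mu+1,\infty}$. The Lax--Milgram theorem and classical regularity give existence, uniqueness and
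\[
\|\nabla q\|_{\mu+1}\le C_K(|f|_{\mu+2}+\|F\|_{\mu+1}).
\]
For a horizontal derivative $\pa^\alpha$ of order $k\ge1$, the energy estimate for $\pa^\alpha q$ reads
\[
\|\nabla\pa^\alpha q\|_0\le C_K\big(|f|_{k+1}+\|\dv^\eta F\|_{k-1}+\|[\pa^\alpha,A]\nabla q\|_0\big).
\]
Vertical derivatives are recovered one at a time from
\[
(1+|\nabla\eta|^2)\pa_z^2q=-\dv^\eta F-\Delta_xq+2\nabla\eta\cdot\nabla_x\pa_zq+\Delta\eta\,\pa_zq .
\]
By \eqref{eq:moser}, all commutators and lower-order terms are bounded by $C_K(\|\nabla q\|_{k-1}+|\eta|_{k+1}\|\nabla q\|_{\mu+1})$. Interpolating $\|\nabla q\|_{k-1}$ between $\|\nabla q\|_k$ and $\|\nabla q\|_0$ gives \eqref{eq:ell2}. The version with $\|F\|_k$ follows from \eqref{eq:moser}. The Lipschitz bound follows by applying it to the difference of two solutions.
\end{proof}

Let $\phi[\eta]$ solve \eqref{eq:ell} with $f=\eta$ and $F=0$. Let $\pi[\eta,u]$ solve it with $f=0$ and
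\[
F=F[\eta,u]:=u\cdot\nabla^\eta u-u\,\dv^\eta u .
\]
Define
\[
\cU[\eta]=-\nabla^\eta\phi[\eta],\qquad a[\eta,u]=1-\pa_z\big(\phi[\eta]+\pi[\eta,u]\big)\big|_\Gamma .
\]
Taking the divergence in \eqref{eq:sys} shows that
\begin{equation}\label{eq:pressure}
q=\phi[\eta]+\pi[\eta,\e v],\qquad a=a[\eta,\e v].
\end{equation}
The function $\pi$ is quadratic in $u$. By Lemma \ref{lem:ell}, $a[\cdot,\cdot]$ is Lipschitz on bounded sets from $H^{r-2}\times H^{r-2}$ to $C^1(\T^d)$.

For a horizontal multi-index $\alpha$, the good unknown of a function $f$ on $\Omega$ is
\[
f^\alpha=\pa^\alpha f-\pa^\alpha\eta\,\pa_zf .
\]
With the vorticity $\omega_{ij}=\pa_i^\eta v_j-\pa_j^\eta v_i$, set
\[
\cG_m=\|v\|_0^2+\sum_{|\alpha|=m}\|v^\alpha\|_0^2+\|\omega\|_{m-1}^2,\qquad\cV_m=\|v\|_m+\|v\|_r|\eta|_m .
\]

\begin{lemma}\label{lem:dc}
If $|\eta|_r\le K$, $\dv^\eta v=0$ and $m\ge r$, then
\[
\cG_m\le C_K\cV_m^2,\qquad\|v\|_m^2\le C_K\big(\cG_m+\|v\|_r^2|\eta|_m^2\big).
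\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:moser}. For the second, purely horizontal derivatives are given by $\pa^\alpha v=v^\alpha+\pa^\alpha\eta\,\pa_zv$. Put $\omega'=(\omega_{j,d+1})_{j\le d}$. The definition of $\omega$ and the divergence condition give
\[
(1+|\nabla\eta|^2)\pa_zv_{d+1}=-\dv_xv'+\nabla\eta\cdot(\nabla_xv_{d+1}-\omega'),\qquad
\pa_zv'=\nabla_xv_{d+1}-\nabla\eta\,\pa_zv_{d+1}-\omega'.
\]
Differentiating $m-1$ times trades one vertical derivative of $v$ for a horizontal one. The error is at most $C_K(\|\omega\|_{m-1}+\|v\|_{m-1}+\|v\|_r|\eta|_m)$. Induct on the number of vertical derivatives, and interpolate $\|v\|_{m-1}$ between $\|v\|_m$ and $\|v\|_0$.
\end{proof}

\section{A priori estimates}\label{sec:apri}

In this section and the next, $(\eta,v)$ is a smooth solution of \eqref{eq:sys} on $[0,S]$. We assume that, for some $K\ge1$,
\begin{gather}
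\cE_r\le K^2,\qquad a\ge1/K\qquad\text{on }[0,S],\label{eq:B1}\\
\int_0^S\ell\,ds\le K,\qquad\text{where}\quad\ell=|\eta|_r^2+\|v\|_r+\|v\|_r^2.\label{eq:B2}
\end{gather}
These assumptions allow $v$ to be of size $1/\e$ in the initial layer.

\subsection{Top-order hyperbolic estimate}

Define
\[
\cF_m=\e^2\cG_m+|\eta|_0^2+\sum_{|\alpha|=m}\int_{\T^d}a\,|\pa^\alpha\eta|^2 .
\]
Since $\e\|v\|_r\le K$, Lemma \ref{lem:dc} and \eqref{eq:B1} give
\begin{equation}\label{eq:equiv}
C_K^{-1}\cE_m\le\cF_m\le C_K\cE_m,\qquad\e\cV_m\le C_K\cE_m^{1/2}\qquad(m\ge r).
\end{equation}

\begin{proposition}\label{prop:top}
Under \eqref{eq:B1}, for every $m\ge r$,
\begin{equation}\label{eq:top}
\frac{d}{ds}\cF_m+C_K^{-1}\|v\|_m^2\le C_K\,\ell\,\cF_m .
\end{equation}
If \eqref{eq:B2} also holds, then
\begin{equation}\label{eq:top2}
\sup_{0\le s\le S}\cE_m+\int_0^S\|v\|_m^2\,ds\le C_K\cE_m(0).
\end{equation}
\end{proposition}

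\begin{proof}
\textbf{Step 1. Coefficients and pressure.} The trace theorem and \eqref{eq:moser} give
\begin{equation}\label{eq:coef}
|\pa_s\eta|_{m-1}+\ul w_{m-1}+\|\nabla^\eta v\|_{m-1}\le C_K\cV_m .
\end{equation}
For $m=r$ the right side is at most $C_K\|v\|_r$. Next, $\|F[\eta,\e v]\|_{m-1}\le C_K\e^2\|v\|_r\cV_m\le C_K\cE_m^{1/2}$. So \eqref{eq:pressure} and Lemma \ref{lem:ell} yield
\begin{equation}\label{eq:q}
\|\nabla q\|_{m-1}\le C_K\cE_m^{1/2}\qquad(m\ge r).
\end{equation}
The momentum equation now gives $\|\e^2\pa_sv\|_{r-2}\le C_K(1+\|v\|_r)$. Since $\pi$ is quadratic in $\e v$,
\begin{equation}\label{eq:as}
|\pa_sa|_\infty\le C_K\big(|\pa_s\eta|_{r-2}+\|v\|_{r-2}\|\e^2\pa_sv\|_{r-2}\big)\le C_K\ell .
\end{equation}
Also $|\dv_x(av')|_\infty\le C_K\|v\|_r$ on $\Gamma$.

\textbf{Step 2. Horizontal derivatives.} Let $|\alpha|=m$. The Leibniz rule gives
\[
(\pa_j^\eta f)^\alpha=\pa_j^\eta f^\alpha-[\pa^\alpha;\pa_j\eta,\pa_zf],\qquad(fg)^\alpha=f^\alpha g+fg^\alpha+[\pa^\alpha;f,g].
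\]
Hence $V=v^\alpha$ and $Q=q^\alpha$ satisfy
\begin{equation}\label{eq:lin}
\begin{aligned}
&\e^2\cD V+V+\nabla^\eta Q=\cC_2-\e^2\cC_1,\qquad\dv^\eta V=\cC_3&&\text{in }\Omega,\\
&Q=a\,\pa^\alpha\eta,\qquad V\cdot N=(\pa_s+v'\cdot\nabla_x)\pa^\alpha\eta+\cC_4&&\text{on }\Gamma.
\end{aligned}
\end{equation}
With summation over $j$, the remainders are
\begin{align*}
\cC_1&=V\cdot\nabla^\eta v-[\pa^\alpha;\pa_s\eta,\pa_zv]-v_j[\pa^\alpha;\pa_j\eta,\pa_zv]+[\pa^\alpha;v_j,\pa_j^\eta v],\\
\cC_2&=\big([\pa^\alpha;\nabla\eta,\pa_zq],0\big),\qquad\cC_3=[\pa^\alpha;\pa_j\eta,\pa_zv_j],\\
\cC_4&=[\pa^\alpha;v_j,\pa_j\eta]-\pa^\alpha\eta\,\pa_zv\cdot N .
\end{align*}
From \eqref{eq:moser}, \eqref{eq:coef} and \eqref{eq:q},
\begin{gather*}
\|V\|_0\le C\cV_m,\qquad\|Q\|_0\le C_K\cE_m^{1/2},\qquad\|\cC_1\|_0\le C_K\|v\|_r\cV_m,\\
\|\cC_2\|_0\le C_K\cE_r^{1/2}\cE_m^{1/2},\qquad
\|\cC_3\|_0+|\cC_4|_0\le C_K\big(|\eta|_r\|v\|_m+\|v\|_r|\eta|_m\big).
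\end{gather*}
Multiply the first equation of \eqref{eq:lin} by $V$ and integrate by parts. The boundary term produces the surface energy:
\begin{align*}
\frac12\frac{d}{ds}\Big(\e^2\|V\|_0^2+\int_\Gamma a|\pa^\alpha\eta|^2\Big)+\|V\|_0^2
&=\frac12\int_\Gamma\big(\pa_sa+\dv_x(av')\big)|\pa^\alpha\eta|^2-\int_\Gamma a\,\pa^\alpha\eta\,\cC_4\\
&\quad+\int_\Omega Q\,\cC_3+\int_\Omega V\cdot(\cC_2-\e^2\cC_1).
\end{align*}
By \eqref{eq:equiv} and \eqref{eq:as}, the right side is at most $C_K(\cE_r^{1/2}\cE_m^{1/2}\|v\|_m+\ell\cE_m)$.

\textbf{Step 3. Vorticity.} The curl of the momentum equation is
\[
\e^2\cD\omega_{ij}+\omega_{ij}=-\e^2\big(\pa_i^\eta v_k\,\pa_k^\eta v_j-\pa_j^\eta v_k\,\pa_k^\eta v_i\big).
\]
Apply any derivative of order at most $m-1$. The quadratic term and the commutator with $\cD$ are bounded in $L^2$ by $C_K\|v\|_r\cV_m$. No boundary term appears, because $w|_\Gamma=0$. Thus
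\[
\frac{\e^2}2\frac{d}{ds}\|\omega\|_{m-1}^2+\|\omega\|_{m-1}^2\le C_K\e^2\|v\|_r\cV_m^2\le C_K\ell\cE_m .
\]
Adding this, Step 2 and \eqref{eq:energy}, we find
\[
\frac12\frac{d}{ds}\cF_m+\cG_m\le C_K\big(\cE_r^{1/2}\cE_m^{1/2}\|v\|_m+\ell\cE_m\big).
\]
Since $\cE_r+\|v\|_r^2\le2\ell$, Lemma \ref{lem:dc} and Young's inequality give \eqref{eq:top}. Gr\"onwall's lemma gives \eqref{eq:top2}.
\end{proof}

\subsection{Modified energy estimate for the surface}

From now on, $C$, $C_k$ and $c>0$ may depend on $d$, $K$ and finitely many Sobolev norms of the data, but not on $\e$ or $S$. The rate $c$ does not depend on $k$, and we decrease it when needed.

\begin{proposition}\label{prop:decay}
Under \eqref{eq:B1} and \eqref{eq:B2}, for every $k\ge0$,
\begin{equation}\label{eq:decay}
|\eta(s)|_k+\e\|v(s)\|_k\le C_ke^{-cs},\qquad\int_0^Se^{cs}\big(\|v\|_k+\|v\|_k^2\big)\,ds\le C_k .
\end{equation}
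\end{proposition}

\begin{proof}
Let $\Lambda=\sqrt{-\Delta_x}$, acting on functions of mean zero. Define a vector field $\xi$ by
\[
\xi'=\nabla_x\Lambda^{-1}e^{z\Lambda}\eta,\qquad\xi_{d+1}=e^{z\Lambda}\eta+\nabla\eta\cdot\xi'.
\]
Then $\dv^\eta\xi=0$, $\xi\cdot N=\eta$ on $\Gamma$, and $\|\xi\|_0\le C|\eta|_0$. Taking $X=v$ and $f=e^{z\Lambda}g$ in \eqref{eq:green}, with $g$ of mean zero, shows that $|\pa_s\eta|_{-1/2}\le C\|v\|_0$. Therefore
\[
\|\pa_s\xi\|_0\le C\big(|\pa_s\eta|_{-1/2}+|\nabla\pa_s\eta|_\infty|\eta|_0\big)\le C\big(\|v\|_0+\|v\|_r|\eta|_0\big).
\]
Interpolation and \eqref{eq:top2} give
\[
\e^2\|v'\cdot\nabla_xv+w\pa_zv\|_0\le C\e^2\|v\|_r^2\le C\e^2\|v\|_0\|v\|_{2r}\le C\|v\|_0 .
\]
By \eqref{eq:green}, $\int_\Omega\xi\cdot\nabla^\eta q=|\eta|_0^2$. So $I=\e^2\int_\Omega v\cdot\xi$ satisfies $|I|\le C\cE_0$ and
\[
\frac{dI}{ds}+|\eta|_0^2\le C\|v\|_0|\eta|_0+C\|v\|_0^2 .
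\]
For a small fixed $\kappa>0$, the functional $\cE_0+\kappa I$ is equivalent to $\cE_0$. By \eqref{eq:energy}, its derivative is at most $-\|v\|_0^2-\frac\kappa2|\eta|_0^2$. Hence
\[
\cE_0(s)+\int_s^S\|v\|_0^2\,d\sigma\le Ce^{-cs}.
\]
Now use $\|f\|_k^2\le C\|f\|_0\|f\|_{2k}$ and \eqref{eq:top2}. This gives the first bound in \eqref{eq:decay}. It also bounds the integral of $\|v\|_k^2$ over $[j,j+1]\cap[0,S]$ by $C_ke^{-cj}$. The second bound follows from the Cauchy--Schwarz inequality and summation in $j$, with a smaller $c$.
\end{proof}

\section{Auxiliary surface and comparison estimate}\label{sec:aux}

\subsection{The Muskat flow}

The facts in this subsection are essentially known \cite{AK23,AMS20,DGN23}. We prove them in the quantitative form that we need.

Write $a_0[\eta]=a[\eta,0]$. In physical coordinates, $\phi[\eta]$ is bounded and harmonic, and $P=\phi[\eta]-y$ vanishes on the surface. By the maximum principle and Hopf's lemma, $P>0$ in the fluid and $a_0[\eta]=-\pa_yP>0$ on the surface. By compactness, $a_0[\eta]$ has a uniform positive lower bound on bounded subsets of $H^r$. On the surface $\nabla P=-a_0N$, so
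\begin{equation}\label{eq:Ga}
-G(\eta)\eta=a_0[\eta]\,|N|^2-1 .
\end{equation}
The operator $G(\eta)$ is symmetric. The Dirichlet principle and the trace theorem give, for $f$ of mean zero,
\begin{equation}\label{eq:coerc}
\int fG(\eta)f\ge c|f|_{1/2}^2,\qquad\Big|\int gG(\eta)f\Big|\le C|f|_{1/2}|g|_{1/2},
\end{equation}
where the constants depend only on $d$ and $|\nabla\eta|_\infty$.

\begin{lemma}\label{lem:max}
Let $\eta_1,\eta_2$ be smooth, with $\pa_s\eta_1+G(\eta_1)\eta_1=R$ and $\pa_s\eta_2+G(\eta_2)\eta_2=0$. Then
\[
|(\eta_1-\eta_2)(s)|_\infty\le|(\eta_1-\eta_2)(0)|_\infty+\int_0^s|R|_\infty\,d\sigma .
\]
\end{lemma}

\begin{proof}
Fix $s$, and let $\eta_1-\eta_2$ attain its maximum at $x_0$. Adding a constant to $\eta_1$ does not change $G(\eta_1)\eta_1$. So we may suppose that $\eta_1\le\eta_2$, with equality at $x_0$. Then $P_2-P_1$ is bounded and harmonic below $\eta_1$. It is nonnegative on that surface, hence below it, and it vanishes at the contact point. Thus $a_0[\eta_1]\le a_0[\eta_2]$ at $x_0$. The two normals agree there, so \eqref{eq:Ga} gives $\pa_s(\eta_1-\eta_2)\le R$ at $x_0$. The minimum is treated in the same way.
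\end{proof}

We use two published results.

(a) \emph{Local theory} \cite{AMS20,NP20}. For smooth $\eta_0$ and $k>d/2+1$, problem \eqref{eq:muskat} has a unique smooth solution on an interval $[0,s_0]$. Both $s_0$ and a bound for $|\bar\eta|_k$ on this interval depend only on $d$, $k$ and $|\eta_0|_k$.

(b) \emph{Boundary Harnack inequalities} \cite{JK82,DS15}. Let $B$ be a ball of radius $\varrho$ centered on the graph of an $L$-Lipschitz function $H$. Let $h_1,h_2$ be harmonic in $B\cap\{y<H\}$ and vanish continuously on the graph, with $h_2>0$ and $|h_1|\le Lh_2$. Then, for some $\beta=\beta(d,L)\in(0,1)$, the quotient $h_1/h_2$ is $C^{0,\beta}$ up to the graph in $\frac12B$, with norm bounded in terms of $d,L,\varrho$. If $\nabla H\in C^{j-1,\beta}$ with $j\ge1$, the quotient is $C^{j,\beta}$, with a bound depending also on $j$ and $\|\nabla H\|_{C^{j-1,\beta}}$.

\begin{proposition}\label{prop:muskat}
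The solution of \eqref{eq:muskat} is global and smooth, and
\[
|\nabla\bar\eta(s)|_\infty\le|\nabla\eta_0|_\infty,\qquad|\bar\eta(s)|_k+\|\bar v(s)\|_k\le C_ke^{-cs},\qquad a_0[\bar\eta(s)]\ge c .
\]
Each constant depends only on $d$ and finitely many Sobolev norms of $\eta_0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:max} to $\bar\eta$ and its horizontal translates. This gives $|\nabla\bar\eta|_\infty\le L:=|\nabla\eta_0|_\infty$. By \eqref{eq:coerc}, $|\bar\eta|_0\le Ce^{-cs}$.

For higher norms we combine the Baiocchi transform \cite{EJ81} with (b), as is done for the obstacle problem in \cite{AC85,DS15}. Fix $k\ge r$, and take $s_0$ from (a). Put
\[
H=\bar\eta+s,\qquad\tilde P(s,x,y)=P(s,x,y-s).
\]
By \eqref{eq:Ga}, $\pa_sH=a_0|N|^2>0$. Hence $H(s)-H(0)\ge H(s_0)-H(0)\ge c_0>0$ for all $s\ge s_0$ in the interval of existence.

Fix such an $s$. For $H(0,x)<y<H(s,x)$, define $\tau(x,y)$ by $H(\tau,x)=y$, and set
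\[
W(x,y)=\int_{\tau(x,y)}^s\tilde P(\sigma,x,y)\,d\sigma .
\]
At time $\tau$ we have $\tilde P=0$, $\nabla\tilde P=-a_0N$ and $\nabla\tau=N/\pa_sH$. Therefore
\[
\nabla W=\int_\tau^s\nabla\tilde P\,d\sigma,\qquad\Delta W=-\nabla\tau\cdot\nabla\tilde P|_{\sigma=\tau}=1 .
\]
So $h_1=\pa_jW$ and $h_2=-\pa_yW$ are harmonic, and they vanish on the graph of $H(s)$.

The functions $-\pa_yP$ and $-L\pa_yP\pm\pa_jP$ are bounded and harmonic. Their boundary values are $a_0>0$ and $a_0(L\pm\pa_j\bar\eta)\ge0$. It follows that $h_2>0$ and $|h_1|\le Lh_2$. As $y\uparrow H(s,x)$, the quotient $h_1/h_2$ tends to $\pa_j\bar\eta(s,x)$.

A ball of radius $c_0/(2+2L)$ centered on the graph of $H(s)$ lies above the graph of $H(0)$. Thus (b) bounds $\nabla\bar\eta(s)$ in $C^{0,\beta}$, then in $C^{1,\beta}$, and so on, uniformly in $s\ge s_0$. Together with (a), this gives global existence and uniform bounds in every $H^k$. The remaining claims follow from interpolation, Lemma \ref{lem:ell} and the lower bound for $a_0$ on bounded sets.
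\end{proof}

\subsection{Comparison with the auxiliary surface}

By \eqref{eq:pressure}, the momentum equation can be written as
\begin{equation}\label{eq:relax}
\e^2\pa_sv+v=\cU[\eta]+\e^2\cN,\qquad\cN=-\nabla^\eta\pi[\eta,v]-v'\cdot\nabla_xv-w\pa_zv .
\end{equation}
All norms of $\eta$ are bounded by \eqref{eq:decay}. Hence $\|\cN\|_k\le C_k\|v\|_{k+1}^2$ for $k\ge r$.

\begin{proposition}\label{prop:comp}
Under \eqref{eq:B1} and \eqref{eq:B2}, for every $k\ge0$,
\[
|\eta(s)-\bar\eta(s)|_k\le C_k\,\e\,e^{-cs}.
\]
\end{proposition}

\begin{proof}
We may take $k\ge r$. Let $Z=\eta+\e^2\pa_s\eta$. It has mean zero, and
\begin{equation}\label{eq:Zeta}
|Z-\eta|_k\le C_k\e^2\|v\|_{k+1}\le C_k\,\e\,e^{-cs}.
\end{equation}
On $\Gamma$ we have $\cU[\eta]\cdot N=-G(\eta)\eta$, and
\[
\pa_sZ=(v+\e^2\pa_sv)\cdot N-\e^2v'\cdot\nabla\pa_s\eta .
\]
So \eqref{eq:relax} gives $\pa_sZ+G(Z)Z=R$, where
\[
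R=G(Z)Z-G(\eta)\eta+\e^2\big(\cN\cdot N-v'\cdot\nabla\pa_s\eta\big)\big|_\Gamma .
\]
Lemma \ref{lem:ell} and \eqref{eq:Zeta} give $|R|_k\le C_k\e^2(\|v\|_{k+3}+\|v\|_{k+3}^2)$. By \eqref{eq:decay},
\begin{equation}\label{eq:R}
\int_0^Se^{cs}|R|_k\,ds\le C_k\e^2 .
\end{equation}
The difference $\zeta=Z-\bar\eta$ has initial value $\e b_0$. Lemma \ref{lem:max} therefore yields
\begin{equation}\label{eq:Linf}
\sup_{0\le s\le S}|\zeta|_\infty\le C\e .
\end{equation}

To obtain decay and higher norms, we linearize. By Lannes's shape derivative formula \cite{Lan05}, the differential of $\eta\mapsto G(\eta)\eta$ is
\[
\cL[\eta]f=G(\eta)\big(a_0[\eta]f\big)+\dv_x\big(f\,\cU[\eta]'|_\Gamma\big).
\]
Hence
\begin{equation}\label{eq:zeta}
\pa_s\zeta+\cL\zeta=R,\qquad\cL=\int_0^1\cL[\bar\eta+\theta\zeta]\,d\theta .
\end{equation}
The surfaces $\eta_\theta=\bar\eta+\theta\zeta$ are $O(e^{-cs})$ in every $H^k$. So $a_0[\eta_\theta]-1$ and $\cU[\eta_\theta]|_\Gamma$ are $O(e^{-cs})$ in $C^1$. By \eqref{eq:coerc} and the symmetry of $G$,
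\[
\int\zeta\,\cL\zeta\ge(c-Ce^{-cs})|\zeta|_{1/2}^2 .
\]
The coefficient is at least $c/2$ for $s\ge s_*$, where $s_*$ is independent of $\e$ and $S$. Use \eqref{eq:Linf} before time $s_*$, and \eqref{eq:zeta} and \eqref{eq:R} after it. This gives $|\zeta|_0\le C\e e^{-cs}$.

Finally, $G(\eta)$ is a pseudodifferential operator of order one with principal symbol
\[
\sqrt{(1+|\nabla\eta|^2)|\xi|^2-(\nabla\eta\cdot\xi)^2}\ge|\xi|,
\]
and each of its seminorms is controlled by finitely many derivatives of $\eta$; see \cite{AM09,Lan05}. Since $a_0[\eta_\theta]\ge c$, the principal symbol of $\cL$ has real part at least $c|\xi|$. G\aa rding's inequality and interpolation give $(\cL\zeta,\zeta)_{H^k}\ge|\zeta|_k^2-C_k|\zeta|_0^2$. Thus
\[
\frac{d}{ds}|\zeta|_k^2+2|\zeta|_k^2\le C_k\e^2e^{-2cs}+2|\zeta|_k|R|_k .
\]
Taking $c\le1/2$ and using \eqref{eq:R}, we obtain
\begin{equation}\label{eq:zetak}
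|\zeta|_k\le C_k\,\e\,e^{-cs}.
\end{equation}
Combine this with \eqref{eq:Zeta}.
\end{proof}

\subsection{Initial layer and velocity defect}

Let $v_L=\e^{-1}e^{-s/\e^2}u_0$.

\begin{proposition}\label{prop:vel}
Under \eqref{eq:B1} and \eqref{eq:B2}, the defect $Y=v-v_L-\bar v$ satisfies
\[
\sup_{0\le s\le S}\|Y\|_k\le C_k,\qquad\int_0^S\|Y\|_k\,ds\le C_k\e,\qquad\int_0^S\|Y\|_k^2\,ds\le C_k\e^2 .
\]
\end{proposition}

\begin{proof}
Let $k\ge r$ and $Y_1=v-v_L-\cU[\eta]$. By \eqref{eq:relax},
\[
Y_1(s)=-e^{-s/\e^2}\cU[\eta_0]+\int_0^se^{-(s-\sigma)/\e^2}\big(\cN-\pa_\sigma\cU[\eta]\big)\,d\sigma .
\]
Lemma \ref{lem:ell} gives $\|\pa_s\cU[\eta]\|_k\le C_k|\pa_s\eta|_{k+1}\le C_k\|v\|_{k+2}$. By \eqref{eq:decay}, $\cN-\pa_s\cU[\eta]$ is then bounded in $L^1(0,S;H^k)$. Consequently $\sup\|Y_1\|_k\le C_k$ and $\int\|Y_1\|_k\,ds\le C_k\e^2$. These two bounds imply $\int\|Y_1\|_k^2\,ds\le C_k\e^2$. Lastly, Proposition \ref{prop:comp} gives
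\[
\|Y-Y_1\|_k=\|\cU[\eta]-\cU[\bar\eta]\|_k\le C_k|\eta-\bar\eta|_{k+1}\le C_k\,\e\,e^{-cs}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

\noindent\textbf{Bootstrap setting.} By Proposition \ref{prop:muskat} and \eqref{eq:taylor}, we can fix $K_0\ge1$, depending only on $d$, $a_*$ and finitely many norms of the data, such that
\begin{gather*}
\sup_{s\ge0}|\bar\eta|_r+\|u_0\|_r\le K_0,\qquad\min\Big\{a_*,\ \inf_{s,x}a_0[\bar\eta]\Big\}\ge\frac1{K_0},\\
\int_0^\infty\big(|\bar\eta|_r^2+\|\bar v\|_r+2\|\bar v\|_r^2\big)\,ds+\|u_0\|_r+\|u_0\|_r^2\le K_0 .
\end{gather*}
Set $K=2K_0$. Then \eqref{eq:B1} and \eqref{eq:B2} hold strictly for small $S$. Suppose that they hold on some interval $[0,S]$.

\medskip\noindent\textbf{Closing the Sobolev bounds.} Put $\lambda(s)=e^{-s/\e^2}$. Propositions \ref{prop:comp} and \ref{prop:vel} give
\begin{equation}\label{eq:close}
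|\eta-\bar\eta|_r+\|\e v-\lambda u_0\|_r\le C\e .
\end{equation}
Hence $\cE_r^{1/2}\le K_0+C\e$. Moreover,
\[
\int_0^\infty\|v_L\|_r\,ds=\e\|u_0\|_r,\qquad\int_0^\infty\|v_L\|_r^2\,ds=\frac12\|u_0\|_r^2 .
\]
Writing $v=v_L+\bar v+Y$ and using the same two propositions, we get $\int_0^S\ell\,ds\le K_0+C\e$.

\medskip\noindent\textbf{Closing the Taylor condition.} Use \eqref{eq:pressure}, \eqref{eq:close} and the fact that $\pi$ is quadratic in the velocity. Uniformly in $s$ and $x$,
\[
a=a[\bar\eta,\lambda u_0]+O(\e)=(1-\lambda^2)\,a_0[\bar\eta]+\lambda^2a[\bar\eta,u_0]+O(\e).
\]
Since $|\bar\eta(s)-\eta_0|_r\le Cs$, we have
\[
\lambda^2\big|a[\bar\eta,u_0]-a[\eta_0,u_0]\big|_\infty\le Cse^{-2s/\e^2}\le C\e^2 .
\]
As $a[\eta_0,u_0]\ge a_*$, it follows that $a\ge1/K_0-C\e$.

\medskip\noindent\textbf{Choice of the threshold and large-time behavior.} The constant $C$ above depends on $K$ and finitely many norms of the data, but not on $\e$ or $S$. Choose $\nu_0\ge1$ with $C/\nu_0<1/(2K_0)$. For $\nu\ge\nu_0$, all three bounds in \eqref{eq:B1} and \eqref{eq:B2} are then strictly improved. By continuity they hold on the whole interval of existence.

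On that interval $a\ge1/K$, and $\cE_{r+4}$ is bounded by \eqref{eq:top2}. Theorem \ref{thm:lwp} therefore extends the solution by a fixed amount of time from any point, so the solution is global and unique. Since $u=\e v$ and $s=t/\nu$, the first estimate in \eqref{eq:decay} is the asserted decay. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

Assumptions \eqref{eq:B1} and \eqref{eq:B2} now hold for every $S$. So \eqref{eq:lim1} is Proposition \ref{prop:comp}, and \eqref{eq:lim2} is the last bound of Proposition \ref{prop:vel}.

For \eqref{eq:sharp}, note that $t=1$ corresponds to $s=\e$. By \eqref{eq:zetak}, $\cL\zeta=O(\e)$ in every $H^k$. Integrating \eqref{eq:zeta} over $[0,\e]$ and using \eqref{eq:R} gives $\zeta(\e)=\e b_0+O(\e^2)$. Proposition \ref{prop:vel} gives $\|v(\e)\|_{k+1}\le C_k(1+\e^{-1}e^{-1/\e})\le C_k$. Hence $Z-\eta=O(\e^2)$ at $s=\e$, by \eqref{eq:Zeta}. Since $\eta-\bar\eta=\zeta-(Z-\eta)$, estimate \eqref{eq:sharp} follows. \qed

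\appendix
\section{Proof of Theorem \ref{thm:lwp}}\label{app}

Here $\e$ is fixed, and constants may depend on it.

\medskip\noindent\textbf{Step 1. A regularized problem.} For $0<\delta\le1$, put $b=(v\cdot N)|_\Gamma$ and $\cT=\pa_s-\delta\Delta_x-b\pa_z$. Consider
\begin{equation}\label{eq:reg}
\pa_s\eta-\delta\Delta\eta=b,\qquad\e^2(\cT+v\cdot\nabla^\eta)v+v+\nabla^\eta q=0,
\end{equation}
where $q$ solves \eqref{eq:ell} with $f=\eta$ and
\[
F=\e^2\big(F[\eta,v]-2\delta(\nabla^2\eta:\nabla_xv')\,e\big).
\]
No divergence condition is imposed for the moment. The vertical transport speed is now $w=v\cdot N-b$, which vanishes on $\Gamma$.

The expression $\dv^\eta F[\eta,v]=\tr(\nabla^\eta v)^2-(\dv^\eta v)^2$ contains only first derivatives of $v$. So for $m\ge r$ and $\cE_r\le K^2$, estimates \eqref{eq:moser} and \eqref{eq:ell2} give
\begin{equation}\label{eq:A1}
|b|_m+\ul w_m+\|v'\cdot\nabla_xv\|_m+\|\nabla^\eta q\|_m\le C_K\big(|\eta|_{m+1}+\|v\|_m+\|\nabla_xv\|_m\big).
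\end{equation}
For $m\ge r+1$, differences of the quantities on the left obey the same bound at level $m-1$, with a constant depending on $\cE_m$.

The linear equation $\pa_sv-\delta\Delta_xv+w\pa_zv=f$ needs no boundary condition. It is solved by extending across $\Gamma$ and mollifying, and its solution satisfies
\begin{equation}\label{eq:A2}
\frac{d}{ds}\|v\|_m^2+2\delta\|\nabla_xv\|_m^2\le C\big(\ul w_\mu\|v\|_m+\ul w_m\|v\|_{\mu+1}+\|f\|_m\big)\|v\|_m .
\end{equation}
Consider the norm whose square is $\sup\cE_m+\int(|\eta|_{m+1}^2+\|\nabla_xv\|_m^2)\,ds$. It controls the right side of \eqref{eq:A1} in $L^2$ in time, so integrating over $[0,S]$ gains a factor $S^{1/2}$. For small $S$, the Picard iterates for \eqref{eq:reg} therefore stay bounded in this norm and contract at level $m-1$. This gives a unique local solution. Applied to the solution itself, \eqref{eq:A1}, \eqref{eq:A2} and Young's inequality bound every $\cE_m$ as long as $\cE_r$ is bounded. So the solution is smooth and persists while $\cE_r$ stays bounded.

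A direct computation gives $[\cT,\pa_z]=0$ and, for $j\le d$,
\begin{equation}\label{eq:A3}
\begin{aligned}
[\cT,\pa_j^\eta]f&=2\delta\,\nabla\pa_j\eta\cdot\nabla_x\pa_zf,\\
(\cT f)^\alpha&=\cT f^\alpha-[\pa^\alpha;b,\pa_zf]-2\delta\,\nabla\pa^\alpha\eta\cdot\nabla_x\pa_zf .
\end{aligned}
\end{equation}
By the first identity and the choice of $F$, the function $h=\dv^\eta v$ solves
\[
\e^2\big((\cT+v\cdot\nabla^\eta)h+h^2\big)+h=0,\qquad h(0)=0 .
\]
An $L^2$ estimate gives $h=0$.

\medskip\noindent\textbf{Step 2. Bounds independent of $\delta$.} Let $a=1-\pa_zq|_\Gamma$. Assume \eqref{eq:B1} and $\cE_{r+4}\le M$. The equations give
\begin{equation}\label{eq:A4}
|\pa_sa|_\infty+|\pa_s\cE_r|\le C_{K,M}.
\end{equation}
We repeat the proof of Proposition \ref{prop:top}, with $b$ in place of $\pa_s\eta$. The horizontal Laplacians give dissipative terms, which include
\[
\delta\sum_{|\alpha|=m}\int_\Gamma a|\nabla\pa^\alpha\eta|^2+\delta\e^2\|\nabla_x\omega\|_{m-1}^2 .
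\]
There are four new error terms.
\begin{enumerate}
\item The bound \eqref{eq:q}, and hence the bounds for $Q$ and $\cC_2$, acquire a term $C\delta|\eta|_{m+1}$.
\item By \eqref{eq:A3}, the equation for $V$ acquires a source of norm at most $C\delta|\eta|_{m+1}$.
\item The boundary integral acquires the term $\delta\int_\Gamma\pa^\alpha\eta\,\nabla a\cdot\nabla\pa^\alpha\eta$.
\item The vorticity equation acquires sources of the form $\delta\,\nabla\pa_i\eta\cdot\nabla_x\pa_zv_j$. When all $m-1$ derivatives fall on $v$, we integrate by parts once in $x$. The other terms have norm at most $C\delta(|\eta|_{m+1}+\|v\|_m)$, by \eqref{eq:moser}.
\end{enumerate}
Their total contribution is at most
\[
C\delta\,\cE_m^{1/2}\big(\cE_m^{1/2}+|\eta|_{m+1}+\|\nabla_x\omega\|_{m-1}\big).
\]
Young's inequality and the new dissipation then give
\[
\frac{d}{ds}\cF_m\le C_{K,M}\cF_m\qquad\text{for all }m\ge r,
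\]
uniformly in $\delta$.

Choose $K\ge1$ with $\cE_r(0)\le K^2/4$ and $a_*\ge4/K$. For small $\delta$ we have $a(0)\ge2/K$. The constants in \eqref{eq:equiv} depend on $K$ but not on $M$, so we may take $M=4C_K^2\cE_{r+4}(0)+1$. By \eqref{eq:A4} and Gr\"onwall's lemma, the assumptions of this step persist on an interval $[0,S]$ that is independent of $\delta$. On this interval every $\cE_m$ is bounded uniformly in $\delta$, and so are the time derivatives. A subsequence converges locally, with all spatial derivatives, as $\delta\to0$. The limit is a smooth solution of \eqref{eq:sys} with $a\ge1/K$.

\medskip\noindent\textbf{Step 3. Uniqueness.} Take two smooth solutions, the second with $a_2>0$. Put $\zeta=\eta_1-\eta_2$ and $\dot f=f_1-f_2-\zeta\pa_zf_2$. Then
\[
\pa_j^{\eta_1}f_1-\pa_j^{\eta_2}f_2=\pa_j^{\eta_1}\dot f+\zeta\,\pa_j^{\eta_1}\pa_zf_2 .
\]
It follows that
\[
\big\|\e^2\cD_1\dot v+\dot v+\nabla^{\eta_1}\dot q\big\|_0\le C\big(\|\dot v\|_0+|\zeta|_0\big),\qquad
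\dv^{\eta_1}\dot v=\pa_zg,\quad g=\zeta\nabla\zeta\cdot\pa_zv_2'.
\]
On $\Gamma$,
\[
\dot q=a_2\zeta,\qquad\dot v\cdot N_1=(\pa_s+v_2'\cdot\nabla_x)\zeta-\zeta\,\pa_zv_2\cdot N_1 .
\]
Applying \eqref{eq:green} to $\dot v-ge$ gives
\[
\int_\Omega\dot v\cdot\nabla^{\eta_1}\dot q=\int_\Gamma a_2\zeta\,\dot v\cdot N_1-\int_\Gamma\dot q\,g+\int_\Omega g\,\pa_z\dot q .
\]
The last two terms have the form $\int_{\T^d}\zeta\nabla\zeta\cdot\Xi$ with $\Xi$ smooth, so they are $O(|\zeta|_0^2)$. Hence $E=\e^2\|\dot v\|_0^2+\int a_2\zeta^2$ satisfies $dE/ds\le CE$. Since $E(0)=0$, the two solutions coincide. \qed

\end{document}
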